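\documentclass[11pt]{article}

\usepackage[a4paper,margin=2.2cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\IE}{\mathbb{E}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IT}{\mathbb{T}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\CE}{\mathcal E}
\newcommand{\CH}{\mathcal H}
\newcommand{\CS}{\mathcal S}
\newcommand{\CX}{\mathcal X}
\newcommand{\af}{\mathbf{a}}
\newcommand{\drm}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\cut}{\mathbf{1}_{\|u\|_2\le B}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{\bfseries Invariant measures for the periodic nonlinear Schr\"odinger equation with distributional potential: a proof without dispersion}
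\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Debussche and Mouzard proved that the periodic nonlinear Schr\"odinger equation with a distributional potential is globally well-posed on an invariant set of full Gibbs measure, with a mass cut-off in the focusing case, and that the flow preserves the measure. We give a short proof of this theorem. It rests on the quadratic form of the Hamiltonian, the invariance of the truncated measures and one application of Gr\"onwall's lemma in $L^2$. The flow is constructed without paracontrolled calculus, Strichartz estimates or a local theory. The argument covers all real potentials in $H^{-1}$ and all defocusing powers.
\end{abstract}

{\footnotesize\textbf{MSC 2020 --} 35Q55; 35J10; 35A01; 35R60}

\section{Introduction}

Let $V$ be a real distribution on the circle $\IT=\IR/\IZ$. This note is concerned with the nonlinear Schr\"odinger equation
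\begin{equation}\label{NLS}
i\partial_tu=-\partial_x^2u+Vu+\lambda F(u),\qquad F(u)=|u|^{m-2}u,
\end{equation}
with $m\ge2$ and $\lambda\in\IR$. Debussche and Mouzard \cite{DM} studied it for integer $m$ and $V\in C^{-1+\kappa}$ with $\kappa\in(0,1)$, a class which contains the realizations of white noise. We make the weaker assumption $V\in H^{-1}$. The product $Vu$ need not be defined for the solutions of interest. As in \cite{DM}, the potential is therefore absorbed in the self-adjoint operator $\CH=-\partial_x^2+V$, and \eqref{NLS} is understood in the mild form
\begin{equation}\label{Mild}
u(t)=e^{-it\CH}u(0)-i\lambda\int_0^te^{-i(t-s)\CH}F(u(s))\drm s.
\end{equation}

\smallskip

Write $\|\cdot\|_q$ for the norm of $L^q(\IT)$. The mass $\|u\|_2^2$ and the energy
\begin{equation*}
\CE(u)=\|\partial_xu\|_2^2+\langle V,|u|^2\rangle+\frac{2\lambda}{m}\|u\|_m^m
\end{equation*}
are formally conserved, so one expects the Gibbs measure $e^{-\CE(u)}\mathrm du$ to be invariant.\footnote{In \cite{DM} the last coefficient is printed as $\lambda$. We use $2\lambda/m$, the value for which \eqref{NLS} conserves $\CE$.} For $V=0$, Lebowitz, Rose and Speer \cite{LRS} constructed this measure, with a cut-off $\|u\|_2\le B$ in the focusing case $\lambda<0$, and Bourgain \cite{Bourgain94} constructed a flow which preserves it. In the focusing case, $B$ is arbitrary for $m<6$ and must be small for $m=6$; see Oh, Sosoe and Tolomeo \cite{OST} for the threshold. The main result of \cite{DM}, Theorem 4.4 there, extends this to distributional potentials for $m\le6$: the equation is globally well-posed on a set of full measure, and the flow preserves both the set and the measure. The proof has several layers. Paracontrolled calculus conjugates $\CH$ to a milder perturbation of the Laplacian, which leads to Strichartz estimates and then to local solutions. The Galerkin approximations are shown to converge up to the maximal time, and an argument of Da Prato and Debussche \cite{DPD} rules out blow-up.

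\smallskip

We reach the same conclusion directly, in Theorem \ref{THMmain}. Since $e^{-it\CH}$ is unitary, the $L^2$ distance between two approximate solutions on a compact time interval $I$ is controlled by their errors and by the quantity
\begin{equation*}
\int_I\|u(t)\|_\infty^{m-2}\drm t.
\end{equation*}
For the Galerkin approximations, this quantity and the error are both time integrals of functions of the state. By invariance of the truncated measure, their means can be computed at time zero, where the data is as regular as a Brownian path. The first mean stays bounded and the second tends to zero. Hence the approximations form a Cauchy sequence in probability, on all of $I$ at once. The same $L^2$ estimate gives uniqueness in a class which is stable under time translation, and the flow property follows.

\smallskip

Using the invariance to bound time integrals is a known idea, which is also behind the globalization step of \cite{DM}. The closest earlier work is that of Bourgain and Bulut \cite{BB}, who use such bounds in place of a local theory, and its adaptation by Sun and Tzvetkov \cite[Theorem 3]{ST} to the fractional equation. That method proves almost sure convergence of the approximations by an iteration over time steps that shrink with the truncation, see the account in \cite[Remark 1.4]{Robert}, and it is pointed out in \cite{ST} that the flow property is not obtained. We only ask for convergence in probability, so that no iteration, large deviation bound or rate is needed. Difference estimates in $L^2$ combined with pointwise bounds from invariance also underlie the infinite volume results of Bourgain \cite{Bourgain00} and of Bringmann and Staffilani \cite{BS}. Ammari, Farhat and Sohinger \cite{AFS} obtain almost sure existence, without uniqueness, from a superposition principle.

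\smallskip

Section \ref{SectionOperator} defines $\CH$ and Section \ref{SectionStability} contains the $L^2$ estimate. Section \ref{SectionMeasure} constructs the measure and proves the main theorem. The local theory of \cite{DM} also gives Lipschitz dependence under arbitrary perturbations of the data in $H^\sigma$. So that nothing is lost, Section \ref{SectionPerturbation} gives a short proof of this complement. It is the only place where dispersion appears, and the rest of the note does not depend on it. Appendix \ref{SectionPL} recalls standard facts on Paley-Littlewood blocks.

\section{The Hamiltonian and its Schr\"odinger group}\label{SectionOperator}

We fix a real $V\in H^{-1}$, on which implicit constants may depend. Since $H^1$ is an algebra, the formula
\begin{equation*}
\af(u,v)=\int_\IT\partial_xu\,\overline{\partial_xv}\drm x+\langle V,u\bar v\rangle
\end{equation*}
defines a continuous Hermitian form on $H^1$.

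\begin{proposition}\label{PropForm}
There exists $c>0$ such that $\af(u,u)+c\|u\|_2^2\simeq\|u\|_{H^1}^2$ for $u\in H^1$.
\end{proposition}

\begin{proof}
The Leibniz rule and the inequality $\|u\|_\infty^2\lesssim\|u\|_2\|u\|_{H^1}$ give
\begin{equation*}
|\langle V,|u|^2\rangle|\lesssim\|u\|_\infty\|u\|_{H^1}\lesssim\|u\|_2^{1/2}\|u\|_{H^1}^{3/2}.
\end{equation*}
By Young's inequality, the left-hand side is at most $\frac12\|u\|_{H^1}^2+C\|u\|_2^2$.
\end{proof}

The form is thus closed and bounded from below, so it is the form of a unique self-adjoint operator $\CH$ \cite[Chapter VI]{Kato}. This is also the definition of $\CH$ in \cite{DM}. As $H^1$ embeds compactly in $L^2$, there is an orthonormal basis $(e_n)_{n\ge1}\subset H^1$ of eigenfunctions, with eigenvalues $\lambda_1\le\lambda_2\le\ldots$ Set $\omega_n=\lambda_n-\lambda_1+1$. Then
\begin{equation}\label{Norms}
\|u\|_{H^\sigma}^2\simeq\sum_{n\ge1}\omega_n^\sigma|\langle u,e_n\rangle|^2
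\end{equation}
for $\sigma=0$ and $\sigma=1$, hence for all $\sigma\in[0,1]$ by interpolation. We need nothing more about $\CH$ than the following consequence.

\begin{corollary}\label{CorOperator}
For $\sigma\in[0,1]$, the group $e^{-it\CH}$ is strongly continuous and uniformly bounded on $H^\sigma$. Moreover, every continuous linear form $\ell$ on $H^1$ satisfies
\begin{equation}\label{Bessel}
\sum_{n\ge1}\frac{|\ell(e_n)|^2}{\omega_n}\lesssim\|\ell\|_{(H^1)^*}^2.
\end{equation}
\end{corollary}

\begin{proof}
The group preserves the right-hand side of \eqref{Norms}, and strong continuity follows by dominated convergence. The family $(\omega_n^{-1/2}e_n)_n$ is orthonormal for an equivalent scalar product on $H^1$, so \eqref{Bessel} is Bessel's inequality.
\end{proof}

\section{Stability in $L^2$ and truncated equation}\label{SectionStability}

For a compact interval $I$ containing $0$, let $\CX(I)$ be the set of $u\in C(I,L^2)$ such that
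\begin{equation*}
\Lambda_I(u):=(m-1)\int_I\|u(t)\|_\infty^{m-2}\drm t<\infty,
\end{equation*}
the integrand being $1$ if $m=2$. The pointwise inequality $|F(a)-F(b)|\le(m-1)(|a|^{m-2}+|b|^{m-2})|a-b|$ gives
\begin{equation}\label{Lip}
\|F(u)-F(v)\|_2\le(m-1)\big(\|u\|_\infty^{m-2}+\|v\|_\infty^{m-2}\big)\|u-v\|_2.
\end{equation}
In particular, $F(u)\in L^1(I,L^2)$ for $u\in\CX(I)$. A \emph{solution} on $I$ is a function $u\in\CX(I)$ which satisfies \eqref{Mild}, and a global solution is a solution on every $I$. If \eqref{Mild} holds with $F(u)+f$ in place of $F(u)$, where $f\in L^1(I,L^2)$, we call $u$ a \emph{solution with error $f$}.

\begin{lemma}\label{LemmaStability}
If $u,v\in\CX(I)$ are solutions with errors $f,g$, then
\begin{equation*}
\sup_{t\in I}\|u(t)-v(t)\|_2\le\Big(\|u(0)-v(0)\|_2+|\lambda|\,\|f-g\|_{L^1(I,L^2)}\Big)e^{|\lambda|(\Lambda_I(u)+\Lambda_I(v))}.
\end{equation*}
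\end{lemma}

\begin{proof}
Subtract the two equations, use that $e^{-it\CH}$ is unitary on $L^2$, and apply \eqref{Lip} and Gr\"onwall's lemma.
\end{proof}

Let $\Pi_N$ be the orthogonal projector onto $E_N=\mathrm{span}(e_1,\ldots,e_N)$, and let $\Pi_\infty=\mathrm{Id}$. For $u_0\in L^2$ and finite $N$, the truncated equation is
\begin{equation}\label{NLSN}
i\partial_tu_N=\CH u_N+\lambda\Pi_NF(\Pi_Nu_N),\qquad u_N(0)=u_0.
\end{equation}
The coordinates $v_n=\langle u_N,e_n\rangle$ with $n>N$ rotate at speed $\lambda_n$. Those with $n\le N$ solve the Hamiltonian system $i\dot v_n=\partial\CE/\partial\bar v_n$ on $E_N$, whose vector field is $C^1$. This system conserves mass and energy, so its solutions are global, and it preserves the Lebesgue measure by Liouville's theorem. Whenever $u_N\in\CX(I)$, it is a solution with error $r_N(u_N)$, where
\begin{equation*}
r_N(u):=\Pi_NF(\Pi_Nu)-F(u).
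\end{equation*}

\section{Gibbs measure, global solutions and invariance}\label{SectionMeasure}

Let $(\gamma_n)_{n\ge1}$ be independent complex Gaussian variables with density $\pi^{-1}e^{-|z|^2}$. Applying \eqref{Bessel} to $\ell(f)=f(x)$ and integrating in $x$ gives $\sum_n\omega_n^{-1}<\infty$. Hence the law $\mu$ of
\begin{equation*}
\sum_{n\ge1}\frac{\gamma_n}{\sqrt{\omega_n}}\,e_n
\end{equation*}
is a centered Gaussian measure on $L^2$. We write $\IE$ for integration in $u$ with respect to $\mu$.

\begin{proposition}\label{PropMoments}
For $\alpha\in(0,\frac12)$ and $1\le q<\infty$, we have $\sup_{1\le N\le\infty}\IE\,\|\Pi_Nu\|_{C^\alpha}^q<\infty$.
\end{proposition}

\begin{proof}
The linear form $f\mapsto\Delta_jf(x)$ has norm $O(2^{-j/2})$ on $H^1$, by \eqref{Bernstein} with exponent $2$. By \eqref{Bessel}, the centered Gaussian variable $\Delta_j\Pi_Nu(x)$ has variance $O(2^{-j})$, so its $q$-th moment is at most $(C\sqrt q\,2^{-j/2})^q$. Integrating in $x$ and using \eqref{Bernstein} again, we get for even $q$
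\begin{equation}\label{Block}
\big(\IE\,\|\Delta_j\Pi_Nu\|_\infty^q\big)^{1/q}\le C\sqrt q\;2^{-j(\frac12-\frac1q)},
\end{equation}
where $C$ depends only on $V$. We may assume that $q$ is even and that $\frac1q<\frac12-\alpha$. It remains to multiply by $2^{j\alpha}$ and sum over $j$.
\end{proof}

For $B\in(0,\infty]$ and $1\le N\le\infty$, set
\begin{equation*}
\rho_N(u)=\cut\exp\Big((1-\lambda_1)\|u\|_2^2-\frac{2\lambda}m\|\Pi_Nu\|_m^m\Big),\qquad\rho=\rho_\infty.
\end{equation*}
The constant $Z_B=\IE\rho$ is positive, because a centered Gaussian measure charges every ball around $0$. When it is finite, the Gibbs measure is $\nu_B=Z_B^{-1}\rho\,\mu$. If $\lambda>0$ and $m>2$, then $\rho$ is bounded since $\|u\|_m\ge\|u\|_2$, so the measure $\nu=\nu_\infty$ without cut-off exists. We call a finite $B$ \emph{admissible} if
\begin{equation*}
\lambda\ge0,\qquad\text{or}\qquad m<6,\qquad\text{or}\qquad m=6\ \text{ and }\ |\lambda|B^4\le\eps_V,
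\end{equation*}
where $\eps_V>0$ depends only on $V$ and is fixed in the next proof. That proof follows Bourgain's idea \cite{Bourgain94} of controlling the low frequencies by the mass.

\begin{proposition}\label{PropDensity}
If $B$ is admissible, then $\sup_{1\le N\le\infty}\IE\rho_N^2<\infty$. In particular, $Z_B<\infty$.
\end{proposition}

\begin{proof}
The densities are uniformly bounded if $\lambda\ge0$, so let $\lambda<0$. Write $\Pi_Nu=S_J\Pi_Nu+\sum_{j>J}\Delta_j\Pi_Nu$. We bound the first term by \eqref{Bernstein} and the others by \eqref{Block}. For even $q\ge4$, this gives
\begin{equation*}
\big(\IE\big[\cut\|\Pi_Nu\|_\infty^q\big]\big)^{1/q}\lesssim2^{J/2}B+\sqrt q\;2^{J/q}\,2^{-J/2}.
\end{equation*}
For $q$ large in terms of $B$, choose $J\ge0$ with $2^J\le\sqrt q/B<2^{J+1}$. Then $2^{J/q}\le2$ and the right-hand side is $O(B^{1/2}q^{1/4})$. Taking $q=4k$, we obtain for $k\ge k_0(B)$
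\begin{equation*}
\IE\big[\cut\|\Pi_Nu\|_\infty^{4k}\big]\le(C_0B^2k)^k\le(eC_0B^2)^k\,k!
\end{equation*}
with $C_0$ depending only on $V$. The moments with $k<k_0(B)$ are bounded by Proposition \ref{PropMoments}. Summing the exponential series, we find
\begin{equation*}
\sup_N\IE\big[\cut\,e^{\beta\|\Pi_Nu\|_\infty^4}\big]<\infty\qquad\text{for }0<\beta<(eC_0B^2)^{-1}.
\end{equation*}
On the other hand, $\|\Pi_Nu\|_m^m\le\|u\|_2^2\|\Pi_Nu\|_\infty^{m-2}$, so that
\begin{equation*}
\rho_N^2\le C_B\,\cut\exp\Big(\frac{4|\lambda|}mB^2\|\Pi_Nu\|_\infty^{m-2}\Big).
\end{equation*}
This proves the claim for $m<6$, and for $m=6$ with $\eps_V=(eC_0)^{-1}$.
\end{proof}

\begin{lemma}\label{LemmaTruncation}
Let $B$ be admissible. The flow of \eqref{NLSN} preserves the measure $\rho_N\mu$. Moreover, as $N\to\infty$, we have $\IE|\rho_N-\rho|\to0$ and $\IE\,\|r_N(u)\|_2^q\to0$ for $1\le q<\infty$.
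\end{lemma}

\begin{proof}
Up to a constant, $e^{-\frac{2\lambda}m\|\Pi_Nu\|_m^m}\mu$ is the product of the measure $e^{-\CE(v)-(1-\lambda_1)\|v\|_2^2}\,\mathrm dv$ on $E_N$ and of rotation invariant Gaussian laws for the coordinates $n>N$. The flow preserves each factor. It also conserves $\|u\|_2$, so it preserves $\rho_N\mu$.

By Proposition \ref{PropMoments}, $D_N=\|u\|_\infty+\|\Pi_Nu\|_\infty$ is bounded in every $L^q(\mu)$ with $q<\infty$. By dominated convergence, $\|u-\Pi_Nu\|_2$ and $\|F(u)-\Pi_NF(u)\|_2$ tend to $0$ in each of these spaces. By H\"older's inequality, so do
\begin{align*}
\|r_N(u)\|_2&\lesssim D_N^{m-2}\|u-\Pi_Nu\|_2+\|F(u)-\Pi_NF(u)\|_2,\\
\big|\|\Pi_Nu\|_m^m-\|u\|_m^m\big|&\lesssim D_N^{m-1}\|u-\Pi_Nu\|_2.
\end{align*}
Hence $\rho_N\to\rho$ in $\mu$-probability. The convergence holds in $L^1(\mu)$ because $(\rho_N)_N$ is bounded in $L^2(\mu)$.
\end{proof}

Let $\Sigma$ be the set of $u_0\in L^2$ for which \eqref{NLS} has a global solution $u$ such that $u(0)=u_0$ and
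\begin{equation}\label{Class}
u\in C(\IR,H^\sigma)\cap L^q_{\mathrm{loc}}(\IR,C^\sigma)\qquad\text{for all }\sigma\in(0,\tfrac12)\text{ and }q<\infty.
\end{equation}
All measures below are understood to be completed.

\begin{theorem}\label{THMmain}
Let $V\in H^{-1}$ be real, $m\ge2$ and $\lambda\in\IR$.
\begin{enumerate}
\item[i)] Let $u_0\in\Sigma$ and let $u$ be as in \eqref{Class}. Every solution $v\in\CX(I)$ satisfies
\begin{equation*}
\sup_{t\in I}\|u(t)-v(t)\|_2\le e^{|\lambda|(\Lambda_I(u)+\Lambda_I(v))}\|u_0-v(0)\|_2.
\end{equation*}
In particular, $u$ is the unique solution with data $u_0$. The maps $\Phi(t):u_0\mapsto u(t)$ satisfy $\Phi(t)\Sigma=\Sigma$ and $\Phi(t+s)=\Phi(t)\Phi(s)$.
\item[ii)] For every admissible $B$, we have $\nu_B(\Sigma)=1$, and $\nu_B(\Phi(t)A)=\nu_B(A)$ for all $t\in\IR$ and all measurable $A\subset\Sigma$.
\item[iii)] The same holds for the measure $\nu$ without cut-off when $\lambda\ge0$ and $Z_\infty<\infty$, in particular when $\lambda>0$ and $m>2$.
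\end{enumerate}
\end{theorem}

\begin{proof}
Point i) follows from Lemma \ref{LemmaStability}, because a time translate of a global solution satisfying \eqref{Class} is again such a solution. Point iii) follows from ii) by monotone convergence: if $\lambda\ge0$, every finite $B$ is admissible and $Z_B\nu_B$ increases to $Z_\infty\nu$.

To prove ii), we view the solution $u_N$ of \eqref{NLSN} as a random variable on $(L^2,\nu_B)$ with values in $C(\IR,L^2)$. The measure $\nu_{B,N}=Z_B^{-1}\rho_N\mu$ has the same null sets as $\nu_B$. By Lemma \ref{LemmaTruncation}, their total variation distance $\delta_N=Z_B^{-1}\IE|\rho_N-\rho|$ tends to $0$.

\medskip\noindent\textbf{Step 1: the sequence $(u_N)_N$ converges.} Fix $I=[-T,T]$. For any Borel function $G:L^2\to[0,\infty]$, the invariance of $\nu_{B,N}$ and Proposition \ref{PropDensity} give
\begin{equation*}
\int\Big(\int_IG(u_N(t))\drm t\Big)\drm\nu_{B,N}=2T\int G\drm\nu_{B,N}\lesssim T\,(\IE\,G^2)^{1/2}.
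\end{equation*}
We apply this to
\begin{equation*}
\Lambda_N=\Lambda_I(u_N)\qquad\text{and}\qquad R_N=\int_I\|r_N(u_N(t))\|_2\drm t.
\end{equation*}
By Proposition \ref{PropMoments} and Lemma \ref{LemmaTruncation}, we get $\int\Lambda_N\drm\nu_{B,N}\le C_T$ and $\int R_N\drm\nu_{B,N}\to0$. Hence $u_N\in\CX(I)$ almost surely, and Markov's inequality gives, for all $L,\eps>0$,
\begin{equation}\label{Tight}
\nu_B(\Lambda_N>L)\le\frac{C_T}L+\delta_N\qquad\text{and}\qquad\nu_B(R_N>\eps)\longrightarrow0.
\end{equation}
All the $u_N$ have the same initial data, so Lemma \ref{LemmaStability} yields
\begin{equation*}
\sup_I\|u_N-u_M\|_2\le|\lambda|(R_N+R_M)\,e^{|\lambda|(\Lambda_N+\Lambda_M)}.
\end{equation*}
Therefore
\begin{equation*}
\limsup_{N,M\to\infty}\nu_B\Big(\sup_I\|u_N-u_M\|_2>\eps\Big)\le\frac{2C_T}L.
\end{equation*}
As $L$ and $T$ are arbitrary, $(u_N)_N$ is a Cauchy sequence in probability in the Polish space $C(\IR,L^2)$. Let $u$ be its limit. We have $u(0)=u_0$ almost surely.

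\medskip\noindent\textbf{Step 2: $u(t)$ has law $\nu_B$.} For $G$ bounded and continuous on $L^2$, Step 1 and $\delta_N\to0$ give
\begin{equation*}
\int G(u(t))\drm\nu_B=\lim_N\int G(u_N(t))\drm\nu_{B,N}=\lim_N\int G\drm\nu_{B,N}=\int G\drm\nu_B.
\end{equation*}

\medskip\noindent\textbf{Step 3: $u$ is a solution and satisfies \eqref{Class}.} By Step 2 and Propositions \ref{PropMoments} and \ref{PropDensity}, the quantity $\int\|u(t)\|_{C^\alpha}^q\drm\nu_B$ is finite and independent of $t$. By Fubini's theorem, almost surely $u_0\in C^\alpha$ and $u\in L^q_{\mathrm{loc}}(\IR,C^\alpha)$ for all $\alpha\in(0,\frac12)$ and $q<\infty$. In particular, $\Lambda_I(u)<\infty$. By \eqref{Lip},
\begin{equation*}
\|\Pi_NF(\Pi_Nu_N)-F(u)\|_{L^1(I,L^2)}\le R_N+\big(\Lambda_N+\Lambda_I(u)\big)\sup_I\|u_N-u\|_2,
\end{equation*}
which tends to $0$ in probability by \eqref{Tight}. Passing to the limit in the mild form of \eqref{NLSN} along an almost surely convergent subsequence, we obtain \eqref{Mild}. Finally, for $0<\sigma<\alpha<\frac12$ we have
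\begin{equation*}
\|F(u(t))\|_{H^\sigma}\lesssim\|F(u(t))\|_{C^\alpha}\lesssim\|u(t)\|_{C^\alpha}^{m-1},
\end{equation*}
which is locally integrable in time. Since $u_0\in H^\sigma$, equation \eqref{Mild} and Corollary \ref{CorOperator} give $u\in C(\IR,H^\sigma)$.

\medskip

Thus $\nu_B(\Sigma)=1$ and $u(t)=\Phi(t)u_0$ almost surely. As $\Phi(t)A=\Phi(-t)^{-1}A$, the invariance is Step 2.
\end{proof}

\begin{remark}
The local solutions of \cite[Theorem 3.4]{DM} are constructed in $C_tH^\sigma\cap L^q_tL^\infty$ with $q=\max(6,m-2)$, so they belong to $\CX(I)$. For $u_0\in\Sigma$ and $\sigma<\frac12$, they coincide with $\Phi(t)u_0$, which is bounded in $H^\sigma$ on bounded intervals. Their maximal time is therefore infinite, and Theorem \ref{THMmain} contains \cite[Theorem 4.4]{DM}.
\end{remark}

\section{Perturbation of the initial data}\label{SectionPerturbation}

We now let the data vary in a whole $H^\sigma$ neighbourhood of a point of $\Sigma$. In this section, as in \cite{DM}, $m$ is an integer and $V\in C^{-1+\kappa}$ with $\kappa\in(0,1)$. We use Bourgain's estimate \cite{Bourgain93} for the free equation: if $K\ge1$ and $g$ has frequencies $|k|\le2K$, then
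\begin{equation}\label{L6}
\|e^{it\partial_x^2}g\|_{L^6([0,1]\times\IT)}\le C_\eps K^\eps\|g\|_2
\end{equation}
for every $\eps>0$. Like \cite{DM}, we cut time into intervals whose length depends on the frequency, following \cite{BC,Tataru,BGT}. The Leibniz rule takes the place of the paracontrolled conjugation. Set
\begin{equation*}
s_q=\frac12-\frac{1+\kappa}q.
\end{equation*}

\begin{proposition}\label{PropStrichartz}
For $6\le q<\infty$ and $\sigma>s_q$, we have $\|e^{-it\CH}f\|_{L^q([-1,1],L^\infty)}\lesssim\|f\|_{H^\sigma}$.
\end{proposition}

\begin{proof}
For $g$ as in \eqref{L6}, inequality \eqref{Bernstein} bounds $e^{it\partial_x^2}g$ by $CK^{\frac16+\eps}\|g\|_2$ in $L^6([0,1],L^\infty)$ and by $CK^{\frac12}\|g\|_2$ in $L^\infty([0,1],L^\infty)$. Hence it is bounded by $CK^{\frac12-\frac2q+\eps}\|g\|_2$ in $L^q([0,1],L^\infty)$. Suppose now that, for all $t$, the function $w(t)$ has frequencies $|k|\le2K$ and satisfies $\|w(t)\|_2\le a$ and $\|(i\partial_t+\partial_x^2)w(t)\|_2\le b$. Cut $[-1,1]$ into $2n$ intervals of length $1/n$. Duhamel's formula and Minkowski's inequality on each of them give
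\begin{equation}\label{Cut}
\|w\|_{L^q([-1,1],L^\infty)}\lesssim K^{\frac12-\frac2q+\eps}\,n^{\frac1q}\Big(a+\frac bn\Big).
\end{equation}

Let $L=2^l$, and let $f$ have frequencies $|k|\le2L$ and satisfy $\|f\|_2=1$. Then $u=e^{-it\CH}f$ satisfies $\|u\|_2=1$, $\|u\|_{H^1}\lesssim L$ and $(i\partial_t+\partial_x^2)u=Vu$ in $H^{-1}$. Write $u=\sum_{j\ge l}w_j$ with $w_l=S_lu$ and $w_j=\Delta_ju$ for $j>l$. With $K=2^j$, we have $\|w_j\|_2\lesssim L/K$. By \eqref{Split},
\begin{equation*}
Vu=(S_jV)u+\partial_x(Q_ju)-Q_j\partial_xu,
\end{equation*}
and applying the multiplier which defines $w_j$ gives
\begin{equation*}
\|(i\partial_t+\partial_x^2)w_j\|_2\lesssim K^{1-\kappa}+K\cdot K^{-\kappa}+K^{-\kappa}L\lesssim K^{1-\kappa}.
\end{equation*}
Taking $n=\lceil K^{2-\kappa}/L\rceil$ in \eqref{Cut}, we get
\begin{equation*}
\|w_j\|_{L^q([-1,1],L^\infty)}\lesssim K^{s_q+\eps}(L/K)^{1-\frac1q}.
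\end{equation*}
For small $\eps$ we have $s_q+\eps<1-\frac1q$, so the sum over $j\ge l$ is $O(L^{s_q+\eps})$. For general $f$, apply this to each block $\Delta_lf$ and sum over $l$, with $s_q+\eps<\sigma$.
\end{proof}

Let $\sigma_*=s_{\max(6,m-2)}$, which is less than $\frac12$. For $m\le8$ this is the threshold $\frac13-\frac\kappa6$ of \cite[Theorem 3.4]{DM}, and for $m>8$ it is smaller than the threshold found there.

\begin{corollary}
Let $\sigma\in(\sigma_*,\frac12)$, $u_0\in\Sigma$ and $I=[-T,T]$. For all data in a neighbourhood of $u_0$ in $H^\sigma$, equation \eqref{NLS} has a unique solution on $I$. It depends on the data in a Lipschitz way, from $H^\sigma$ to $C(I,H^\sigma)\cap L^6(I,L^\infty)$.
\end{corollary}

\begin{proof}
Choose $q>\max(6,m-2)$ with $s_q<\sigma$. For $\tau\le1$, let $\CS=C([-\tau,\tau],H^\sigma)\cap L^q([-\tau,\tau],L^\infty)$. By Corollary \ref{CorOperator}, Proposition \ref{PropStrichartz} and Minkowski's inequality, the norm in $\CS$ of the right-hand side of \eqref{Mild} is at most $C(\|u(0)\|_{H^\sigma}+\|F(u)\|_{L^1H^\sigma})$, and likewise for differences.

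For $m\ge3$, the real differential $DF$ is homogeneous of degree $m-2$ and locally Lipschitz. Inserting $F(u)-F(v)=\int_0^1DF(v+\theta(u-v))(u-v)\drm\theta$ in \eqref{Gagliardo} gives, with $M=\|u\|_\infty+\|v\|_\infty$,
\begin{equation*}
\|F(u)-F(v)\|_{H^\sigma}\lesssim M^{m-2}\|u-v\|_{H^\sigma}+M^{m-3}\big(\|u\|_{H^\sigma}+\|v\|_{H^\sigma}\big)\|u-v\|_\infty.
\end{equation*}
By H\"older's inequality in time,
\begin{equation*}
\|F(u)-F(v)\|_{L^1H^\sigma}\lesssim\tau^{1-\frac{m-2}q}\big(\|u\|_\CS+\|v\|_\CS\big)^{m-2}\|u-v\|_\CS,
\end{equation*}
and this is obvious for $m=2$. For data in the ball of radius $A$ of $H^\sigma$, the contraction principle thus gives a solution in $\CS$ with $\tau=\tau(A)>0$, which is Lipschitz in the data. Uniqueness is Lemma \ref{LemmaStability}.

Take $A=1+\sup_I\|\Phi(t)u_0\|_{H^\sigma}$. Each time step multiplies distances in $H^\sigma$ by at most a fixed constant. If the data is close enough to $u_0$, the solution therefore stays within distance $1$ of $\Phi(t)u_0$ during the finitely many steps needed to cover $I$.
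\end{proof}

\appendix

\section{Paley-Littlewood blocks}\label{SectionPL}

Fix a smooth even function $\chi:\IR\to[0,1]$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. For $j\ge0$, let $S_j$ be the multiplier $\chi(2^{-j}k)$ on Fourier series $\sum_kc_ke^{2i\pi kx}$. Set $\Delta_0=S_0$ and $\Delta_j=S_j-S_{j-1}$ for $j\ge1$. Both $S_jf$ and $\Delta_jf$ have frequencies $|k|\le2^{j+1}$, and $\|\Delta_jf\|_2\lesssim2^{-j\sigma}\|f\|_{H^\sigma}$.

If $g$ has frequencies $|k|\le2K$ with $K\ge1$, and $q\ge2$ is an even integer, then Bernstein's inequality reads
\begin{equation}\label{Bernstein}
\|g\|_\infty\le(2qK+1)^{1/q}\|g\|_q\le3K^{1/q}\|g\|_q.
\end{equation}
It follows from the Cauchy-Schwarz inequality applied to the Fourier series of $g^{q/2}$, which has at most $2qK+1$ terms.

The space $C^\alpha$ has norm $\sup_j2^{j\alpha}\|\Delta_jf\|_\infty$ and embeds in $H^\sigma$ for $\sigma<\alpha$. For $\alpha\in(0,1)$, it is the usual H\"older space. For $X=L^\infty$ or $X=C^\alpha$, the notation $u\in L^q(I,X)$ only means that $t\mapsto\|u(t)\|_X$ belongs to $L^q(I)$.

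The two remaining facts are used only in Section \ref{SectionPerturbation}. First, for $\sigma\in(0,1)$,
\begin{equation}\label{Gagliardo}
\|f\|_{H^\sigma}^2\simeq\|f\|_2^2+\int_\IT\int_{-1/2}^{1/2}\frac{|f(x+h)-f(x)|^2}{|h|^{1+2\sigma}}\drm h\drm x.
\end{equation}
Second, the zero-mean primitive of a block satisfies $\|\partial_x^{-1}\Delta_if\|_\infty\lesssim2^{-i}\|\Delta_if\|_\infty$ for $i\ge1$; see \cite[Lemma 2.1]{BCD}. For $V\in C^{-1+\kappa}$ with $\kappa\in(0,1)$ and $Q_j=\sum_{i>j}\partial_x^{-1}\Delta_iV$, summing geometric series gives
\begin{equation}\label{Split}
V=S_jV+\partial_xQ_j,\qquad\|S_jV\|_\infty\lesssim2^{j(1-\kappa)},\qquad\|Q_j\|_\infty\lesssim2^{-j\kappa}.
\end{equation}

\end{document}
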